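\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\let\al\mathbf
\let\tup\mathbf
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cube}{cube}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Pol}{Pol}

\title[Higher commutators in Taylor varieties]{A relational description of
  higher commutators in Taylor varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every algebra with a Taylor term the symmetric higher
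commutator is the set of forks of a higher dimensional congruence, and that
this relation can be recovered from the Taylor term and the commutators.
Hence there is a largest clone that contains the Taylor operation and has the
same congruences and symmetric higher commutators. In varieties with a
difference term the same holds for Bulatov's commutator. These results were
known for congruence modular varieties. Both of our assumptions are necessary:
the results characterize Taylor varieties and varieties with a difference
term, respectively.
\end{abstract}

\maketitle

\section{Introduction}

The congruence lattice of an algebra together with its higher commutator
operators is an invariant of polynomial equivalence. To use this invariant in
classifying clones, one wants to know whether the operations that respect it
form a clone, and if so, which relations define that clone. We determine the
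varieties in which these questions have a good answer.

Higher commutators were introduced by Bulatov \cite{bul01}. We state his
definition in terms of \emph{cubes}, that is, tuples indexed by
$2^n=\{0,1\}^n$. An \emph{$i$-edge} of a cube is the pair of entries at two
vertices that differ only in coordinate $i$. The vertex $\tup 1=1\dots1$ and
the edges through it are called \emph{top}. The cube $\cube_i(a,b)$ has entry
$a$ at the vertices $\tup k$ with $k_i=0$, and entry $b$ at the others.

\begin{definition}
Let $\ba=(\alpha_0,\dots,\alpha_{n-1})$ be congruences of an algebra $\al A$.
Let $M(\ba)$ be the subuniverse of $\al A^{2^n}$ generated by all
$\cube_i(a,b)$ with $i<n$ and $(a,b)\in\alpha_i$. A set of cubes is
\emph{$i$-central modulo} a congruence $\delta$ if, whenever all non-top
$i$-edges of one of its members lie in $\delta$, so does the top $i$-edge.

\emph{Bulatov's commutator} $[\ba]=[\alpha_0,\dots,\alpha_{n-1}]$ is the least
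$\delta$ modulo which $M(\ba)$ is $(n-1)$-central. The \emph{symmetric
commutator} $[\ba]_s$ is the least $\delta$ modulo which $M(\ba)$ is
$i$-central for every $i<n$.
\end{definition}

The two operators agree in Mal'cev varieties \cite{am10}, in congruence
modular varieties \cite{moo18}, and whenever all the $\alpha_i$ are equal.

A \emph{fork} of a set $R$ of cubes is the pair of top entries of two members
of $R$ that agree at all other vertices. The set of forks is denoted by
$\psi(R)$. Opr\v{s}al \cite{opr16} proved that $[\ba]=\psi(M(\ba))$ in Mal'cev
algebras, and deduced that there is a largest clone with a given Mal'cev
operation, congruence lattice and higher commutators. Moorhead \cite{moo21}
introduced the closure $\Delta(\ba)$ of $M(\ba)$ under gluing cubes along
common faces (see Section~\ref{sec:prelim}). It equals $M(\ba)$ in Mal'cev
algebras, and its forks form his \emph{hypercommutator}. In \cite{moo20} he
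used $\Delta(\ba)$ to extend both of Opr\v{s}al's theorems to congruence
modular varieties, with Day terms in place of the Mal'cev term.

Beyond modularity, the description by forks was known in two cases. For Taylor
algebras and $n=2$ it follows from the theorem of Kearnes and Szendrei
\cite{ks98} that the symmetric and linear commutators coincide. For Taylor
algebras and $\alpha_0=\dots=\alpha_{n-1}$ it is due to Moorhead \cite{moo21}.
We remove both restrictions.

\begin{theorem}\label{thm:forks}
If $\al A$ has a Taylor term and $\ba$ is a tuple of congruences of $\al A$,
then $[\ba]_s=\psi(\Delta(\ba))$.
\end{theorem}

Conversely, the commutators determine $\Delta(\ba)$. In \cite{opr16,moo20}
this is shown using a term that completes a partial cube. We use equations
instead. Write $\ba^i$ for the tuple $\ba$ with $\alpha_i$ omitted.

\begin{theorem}\label{thm:terms}
Let $t$ be a Taylor term of arity $\tau$, and let $n\geq1$. There are
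$\tau^{n-1}$ pairs $(r,s)$ of $2^n$-ary terms composed from $t$ with the
following property. For every algebra $\al A$ in which $t$ satisfies the given
Taylor identities, and all congruences $\ba=(\alpha_0,\dots,\alpha_{n-1})$ of
$\al A$, a cube $\tup a$ lies in $\Delta(\ba)$ if and only if
\begin{enumerate}
\item for each $i<n$, both faces of $\tup a$ orthogonal to direction $i$ lie
  in $\Delta(\ba^i)$, and
\item $r(\tup a)\equiv s(\tup a)$ modulo $[\ba]_s$ for each of the pairs
  $(r,s)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:local}
Let $\al A$ have a Taylor term $t$ and congruences
$\ba=(\alpha_0,\dots,\alpha_{n-1})$. Then $\Pol\Delta(\ba)$ is the largest
clone on $A$ that contains $t$, preserves $\alpha_0,\dots,\alpha_{n-1}$, and
gives every commutator $[\alpha_{i_0},\dots,\alpha_{i_{m-1}}]_s$ with distinct
indices the value it has in $\al A$.
\end{theorem}

\begin{corollary}\label{cor:global}
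If $\al A$ has a Taylor term $t$, then there is a largest clone on $A$ that
contains $t$ and has the same congruences and symmetric higher commutators as
$\al A$. This clone does not depend on $t$.
\end{corollary}

We then return to Bulatov's operator. A \emph{difference term} of a variety is
a term $p$ such that $p(u,u,v)\approx v$, and $p(a,b,b)\equiv a$ modulo
$[\theta,\theta]$ whenever $\theta$ is a congruence of a member of the variety
and $(a,b)\in\theta$. Congruence modular varieties and congruence
meet-semidistributive varieties have one, and every variety that has one is
Taylor \cite{ks98,ksw22}. The binary commutator in these varieties is
symmetric by Kearnes \cite{kea95}, and was described through
$\Delta(\alpha_0,\alpha_1)$ by Kearnes, Szendrei and Willard \cite{ksw22}. We
treat all arities.

\begin{theorem}\label{thm:diff}
In a variety with a difference term, $[\ba]=[\ba]_s$ for all tuples of
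congruences $\ba$. Theorems~\ref{thm:forks}--\ref{thm:local} and
Corollary~\ref{cor:global} hold for its members with Bulatov's commutator in
place of the symmetric one.
\end{theorem}

Finally, neither assumption can be weakened. By an \emph{expansion} of an
algebra we mean an algebra obtained by adding arbitrary operations.

\begin{theorem}\label{thm:sharp}
Consider the following two properties of a variety $\V$, for either of the two
commutators.
\begin{enumerate}
\item[(F)] In every expansion of a member of $\V$, the commutator of every
  tuple of congruences $\ba$ equals $\psi(\Delta(\ba))$.
\item[(L)] For every $\al A_0\in\V$ and every expansion $\al A$ of $\al A_0$,
  there is a largest clone that contains $\Clo\al A_0$ and has the same
  congruences and higher commutators as $\al A$.
\end{enumerate}
For the symmetric commutator, each of {\rm(F)} and {\rm(L)} holds if and only
if $\V$ has a Taylor term. For Bulatov's commutator, each of them holds if and
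only if $\V$ has a difference term.
\end{theorem}

One case of this is known. Kearnes \cite{kea23} proved that a Taylor variety
with a commutative binary commutator has a difference term, which gives the
necessity of a difference term for (F) among Taylor varieties. Our proof does
not use his theorem.

Sections~\ref{sec:forks} and~\ref{sec:clones} deal with Taylor algebras.
Section~\ref{sec:basic} derives the basic properties (HC4) and (HC8) and
proves Theorem~\ref{thm:diff}. Section~\ref{sec:sharp} contains the
constructions for Theorem~\ref{thm:sharp}.

\section{Preliminaries and notation}\label{sec:prelim}

We follow the notation of \cite{opr16}, except that the relation called
$\Delta$ there is our $M$. The material of this section is due to Moorhead
\cite{moo21,moo23}, and we recall it with proofs.

Terms act on cubes coordinatewise, and elements are identified with constant
cubes. We list the entries of a square in the order
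$(a_{00},a_{10},a_{01},a_{11})$. We write $\tup a\sim\tup a'$ if the two cubes
agree at all non-top vertices. A set of cubes is \emph{fork-free} if all its
forks are pairs of equal elements, and it is \emph{$i$-central} if it is
$i$-central modulo the equality relation $0$.

Let $\pair{\tup b}{\tup c}_i$ be the cube whose faces $k_i=0$ and $k_i=1$ are
$\tup b$ and $\tup c$. Its \emph{reflection} in direction $i$ is
$\pair{\tup c}{\tup b}_i$, and its \emph{doublings} are
$\pair{\tup b}{\tup b}_i$ and $\pair{\tup c}{\tup c}_i$. \emph{Gluing} it to
$\pair{\tup c}{\tup d}_i$ gives $\pair{\tup b}{\tup d}_i$. The relation
$\Delta(\ba)$ is the least set of cubes that contains $M(\ba)$ and is closed
under gluing in all directions. For the empty tuple we put $M()=\Delta()=A$.

Call a subuniverse $R\supseteq M(\ba)$ of $\al A^{2^n}$ \emph{admissible} if
it is closed under reflections and doublings, and for each $i$ all $i$-edges
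of its members lie in $\alpha_i$. Inspecting the generators shows that
$M(\ba)$ is admissible. If $R$ is admissible, then so is
\[
  R^{(i)}=\{\pair{\tup b}{\tup d}_i \mid
    \pair{\tup b}{\tup c}_i,\pair{\tup c}{\tup d}_i\in R
    \text{ for some }\tup c\},
\]
and $R\subseteq R^{(i)}$. Thus $\Delta(\ba)$ is the union of the chain
\begin{equation}\label{eq:chain}
  M(\ba)\subseteq M(\ba)^{(0)}\subseteq (M(\ba)^{(0)})^{(1)}\subseteq\cdots,
\end{equation}
in which the directions are repeated cyclically. In particular, it is
admissible. The forks of an admissible relation lie in every $\alpha_i$. A
fork-free admissible relation is $i$-central for every $i$, as one sees by
comparing $\pair{\tup b}{\tup c}_i$ with $\pair{\tup b}{\tup b}_i$.

\begin{lemma}\label{lem:faces}
If $\pair{\tup b}{\tup c}_i\in\Delta(\ba)$, then
$\tup b,\tup c\in\Delta(\ba^i)$. If $\tup b\in\Delta(\ba^i)$, then
$\pair{\tup b}{\tup b}_i\in\Delta(\ba)$. The same holds for $M$.
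\end{lemma}

\begin{proof}
For $M$, check the generators. For $\Delta$, note that the sets
$\{\pair{\tup b}{\tup c}_i\mid\tup b,\tup c\in\Delta(\ba^i)\}$ and
$\{\tup b\mid\pair{\tup b}{\tup b}_i\in\Delta(\ba)\}$ contain $M(\ba)$ and
$M(\ba^i)$, respectively, and are closed under gluing.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $D$ be a set of cubes over any set, closed under reflections, doublings
and gluing.
\begin{enumerate}
\item[(i)] If $(a,b)\in\psi(D)$, then $(a,\dots,a,b)\in D$.
\item[(ii)] If $\tup a\in D$ has top entry $a$ and $(a,\dots,a,b)\in D$, then
  replacing the top entry of $\tup a$ by $b$ gives a member of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all $2^n$ unit cubes of an array indexed by $\{0,1,2\}^n$ lie in $D$, then
gluing in one direction after another shows that the cube formed by its
corners lies in $D$. Given $\tup a\in D$ and
$\varphi\colon\{0,1,2\}\to\{0,1\}$, consider the array with entry $b$ at
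$2\dots2$ and entry $a_{\varphi(k_0)\dots\varphi(k_{n-1})}$ at every other
$\tup k$. All its unit cubes, except the one on $\{1,2\}^n$, arise from
$\tup a$ by reflections and doublings.

For (i), let $\tup a\sim\tup a'$ witness the fork and let $\varphi$ have
values $1,0,1$. The exceptional unit cube is $\tup a'$. For (ii), let
$\varphi$ have values $0,1,1$. The exceptional unit cube is $(a,\dots,a,b)$.
In each case the corners form the required cube.
\end{proof}

\begin{lemma}\label{lem:hyper}
In any algebra, $\psi(\Delta(\ba))$ is a congruence, and replacing entries of
a member of $\Delta(\ba)$ by congruent ones gives a member of $\Delta(\ba)$.
Moreover, $[\ba]\leq[\ba]_s\leq\psi(\Delta(\ba))\leq\bigwedge_i\alpha_i$.
\end{lemma}

\begin{proof}
The relation $\psi=\psi(\Delta(\ba))$ is reflexive, symmetric and compatible.
By Lemma~\ref{lem:grid} the top entry of a member of $\Delta(\ba)$ can be
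replaced by a $\psi$-related one, so $\psi$ is transitive. By reflection, the
same replacement is possible at every vertex. If the non-top $i$-edges of a
member of $\Delta(\ba)$ lie in $\psi$, we can make them constant, and then a
doubling shows that the top $i$-edge is a fork. So $\Delta(\ba)$ and $M(\ba)$
are $i$-central modulo $\psi$ for all $i$.
\end{proof}

If $\delta\leq\bigwedge_i\alpha_i$, then the natural map onto $\al A/\delta$
sends $M(\ba)$ onto $M(\ba/\delta)$ and $\Delta(\ba)$ into
$\Delta(\ba/\delta)$. We use this to factor by a commutator.

Let $t$ be a term of arity $\tau$. For $e<\tau$, let $t_e(x,\tup y)$ denote $t$
with $x$ in position $e$ and $\tup y$ in the remaining positions. The term $t$
is a \emph{Taylor term} if it is idempotent and satisfies identities
\begin{equation}\label{eq:taylor}
  t_e(x,\tup u_e(x,y))\approx t_e(y,\tup v_e(x,y))\qquad(e<\tau),
\end{equation}
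where $\tup u_e(x,y)$ and $\tup v_e(x,y)$ are tuples with entries in
$\{x,y\}$.

\section{Description of symmetric higher commutators}\label{sec:forks}

In this section and the next, $\al A$ has a Taylor term $t$. As in
\cite{moo21}, we move along the chain \eqref{eq:chain} one step at a time. The
property that we carry along is the absence of forks. The Taylor identities
enter only through the following lemma, a higher dimensional form of a
standard argument on the binary commutator (compare \cite{ks98}).

\begin{lemma}\label{lem:taylor}
Let $R$ be admissible and $i$-central, and let $(a,b)\in\psi(R)$. Suppose that
\begin{equation}\label{eq:shift}
  t_e(a,\tup c)=t_e(b,\tup c)\quad\text{implies}\quad
  t_e(a,\tup c')=t_e(b,\tup c')
\end{equation}
for all $e<\tau$ and all tuples $\tup c,\tup c'$ from the $\alpha_i$-class of
$a$. Then $a=b$.
\end{lemma}

\begin{proof}
Let $\pair{\tup f}{\tup g}_i\sim\pair{\tup f}{\tup g'}_i$ be members of $R$
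with top entries $a$ and $b$. Since $R$ contains $\pair{\tup x}{\tup y}_i$ for
all $\tup x,\tup y\in\{\tup f,\tup g\}$, it contains
\[
  \big\langle t_e(\tup f,\tup u_e(\tup f,\tup g)),\
  t_e(\tup g',\tup v_e(\tup f,\tup g))\big\rangle_i .
\]
By \eqref{eq:taylor}, the first face equals
$t_e(\tup g,\tup v_e(\tup f,\tup g))$. As $\tup g\sim\tup g'$, all non-top
$i$-edges of this cube are constant, so its top $i$-edge is constant too. That
is, $t_e(a,\tup c)=t_e(b,\tup c)$ for $\tup c=\tup v_e(f_{\tup 1},a)$.

By \eqref{eq:shift}, $t_e(a,\tup c')=t_e(b,\tup c')$ for all $e$ and all tuples
$\tup c'$ from $\{a,b\}$. Changing one argument at a time, we get
$a=t(a,\dots,a)=t(b,\dots,b)=b$.
\end{proof}

\begin{lemma}\label{lem:base}
If $M(\ba)$ is $i$-central for every $i<n$, then it is fork-free.
\end{lemma}

\begin{proof}
Let $\tup a\sim\tup a'$ be members of $M(\ba)$ with top entries $a$ and $b$.
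We prove the following statement for $m=1,\dots,n$.
\begin{enumerate}
\item[$(P_m)$] For every term $p$ and every tuple $\tup z$ of cubes from
  $M(\alpha_m,\dots,\alpha_{n-1})$, if $p(a,\tup z)\sim p(b,\tup z)$, then
  $p(a,\tup z)=p(b,\tup z)$.
\end{enumerate}
Any two $0$-dimensional cubes are related by $\sim$, so $(P_n)$ gives $a=b$.

Since $(a,b)\in\alpha_0$, the cube $\pair{p(a,\tup z)}{p(b,\tup z)}_0$ in the
case $m=1$ lies in $M(\ba)$. Thus $(P_1)$ follows from $0$-centrality.

Assume $(P_m)$ with $m<n$. Let $\tup z$ be a tuple of cubes from
$M(\alpha_{m+1},\dots,\alpha_{n-1})$ with $p(a,\tup z)\sim p(b,\tup z)$. Let
$a^*$ and $b^*$ be the top entries of these two cubes. For $\tup j\in2^{m+1}$
and $\tup k\in2^{n-m-1}$, the assignments
\[
  \tup j\tup k\mapsto p(a_{\tup j1\dots1},\tup z_{\tup k})
  \qquad\text{and}\qquad
  \tup j\tup k\mapsto p(a'_{\tup j1\dots1},\tup z_{\tup k})
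\]
define members of $M(\ba)$, by Lemma~\ref{lem:faces}. They agree when
$\tup j\neq\tup 1$, because $\tup a\sim\tup a'$. They agree when
$\tup j=\tup 1$ and $\tup k\neq\tup 1$, because
$p(a,\tup z)\sim p(b,\tup z)$. Hence $(a^*,b^*)$ is a fork of $M(\ba)$.

We check \eqref{eq:shift} for this fork and $i=m$. Suppose that
$t_e(a^*,\tup c)=t_e(b^*,\tup c)$, and that $\tup c'$ is $\alpha_m$-related to
$\tup c$. For $x\in\{a,b\}$ consider the cube
\[
  \big\langle t_e(p(x,\tup z),\tup c),\ t_e(p(x,\tup z),\tup c')\big\rangle_0 .
\]
It is the value of a fixed term at $x$ and the cubes
$\pair{\tup z}{\tup z}_0$ and $\pair{\tup c}{\tup c'}_0$, which come from
$M(\alpha_m,\dots,\alpha_{n-1})$. The two cubes obtained for $x=a$ and $x=b$
agree at all non-top vertices, so they are equal by $(P_m)$. Their top entries
give $t_e(a^*,\tup c')=t_e(b^*,\tup c')$. Now Lemma~\ref{lem:taylor} yields
$a^*=b^*$, which proves $(P_{m+1})$.
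\end{proof}

\begin{lemma}\label{lem:step}
If $R$ is admissible and fork-free, then so is $R^{(i)}$.
\end{lemma}

\begin{proof}
Suppose that $\pair{\tup b}{\tup c}_i,\pair{\tup c}{\tup d}_i\in R$ and
$\tup b\sim\tup d$. Then $\pair{\tup c}{\tup b}_i\sim\pair{\tup c}{\tup d}_i$
are members of $R$, so $\tup b=\tup d$. Thus $R^{(i)}$ is $i$-central.

Let $\pair{\tup f}{\tup g}_i\sim\pair{\tup f}{\tup g'}_i$ be members of
$R^{(i)}$ with top entries $a$ and $b$. Then $\tup g$ and $\tup g'$ are faces
of members of $R$, so $\pair{\tup g}{\tup g}_i,\pair{\tup g'}{\tup g'}_i\in R$.
If $\tup c$ and $\tup c'$ are $\alpha_i$-related, then $R$ contains
\[
  \pair{t_e(\tup g,\tup c)}{t_e(\tup g,\tup c')}_i
  \qquad\text{and}\qquad
  \pair{t_e(\tup g',\tup c)}{t_e(\tup g',\tup c')}_i .
\]
If $t_e(a,\tup c)=t_e(b,\tup c)$, these cubes agree at all non-top vertices,
so they are equal. This proves \eqref{eq:shift}, and Lemma~\ref{lem:taylor}
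applied to $R^{(i)}$ gives $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forks}]
By Lemma~\ref{lem:hyper} it remains to show $\psi(\Delta(\ba))\leq[\ba]_s$.
After factoring by $[\ba]_s$, we may assume that $M(\ba)$ is $i$-central for
all $i$. By Lemmas~\ref{lem:base} and~\ref{lem:step}, every member of the chain
\eqref{eq:chain} is fork-free. Hence so is its union $\Delta(\ba)$.
\end{proof}

\section{Taylor terms, and clones of operations preserving commutators}
\label{sec:clones}

Let $n\geq2$ and $\Delta=\Delta(\ba)$. Call a cube a \emph{shell} if it
satisfies condition (1) of Theorem~\ref{thm:terms}. By Lemma~\ref{lem:faces},
the shells form a subuniverse containing $\Delta$, and every doubling of a
shell lies in $\Delta$. A \emph{parameter} for a shell $\tup a$ is a member of
$\Delta$ all of whose entries occur in $\tup a$.

The key observation is that parameters do not affect membership in $\Delta$.
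It holds in every algebra.

\begin{lemma}\label{lem:param}
Let $\tup a$ be a shell, $p$ a term, and $\tup z,\tup z'$ tuples of parameters
for $\tup a$. Then $p(\tup a,\tup z)\in\Delta$ if and only if
$p(\tup a,\tup z')\in\Delta$.
\end{lemma}

\begin{proof}
Write $\tup a=\pair{\tup b}{\tup c}_i$ and $\tup z=\pair{\tup x}{\tup y}_i$.
Then
\[
  p(\tup a,\tup z)=\pair{p(\tup b,\tup x)}{p(\tup c,\tup y)}_i,\qquad
  p(\tup a,\pair{\tup x}{\tup x}_i)=\pair{p(\tup b,\tup x)}{p(\tup c,\tup x)}_i .
\]
Each of these cubes arises from the other by gluing with the cube
\[
  \pair{p(\tup c,\tup x)}{p(\tup c,\tup y)}_i
  =p(\pair{\tup c}{\tup c}_i,\tup z)\in\Delta
\]
or with its reflection. So replacing $\tup z$ by $\pair{\tup x}{\tup x}_i$ does
not affect whether $p(\tup a,\tup z)\in\Delta$. Symmetrically, neither does
replacing it by $\pair{\tup y}{\tup y}_i$. Doubling in all directions, we may
replace $\tup z$ by the tuple of constants $\tup z_{\tup k}$, for any vertex
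$\tup k$.

It remains to compare two tuples $\tup d,\tup d'$ of entries of $\tup a$. If
they are $\alpha_i$-related, apply the previous paragraph to
$\tup z=\cube_i(\tup d,\tup d')$. In general they are joined by a sequence of
such steps, since every $i$-edge of a shell lies in $\alpha_i$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\tup a$ be a shell, and for each $e<\tau$ let $\tup z_e$ be a tuple of
parameters for $\tup a$. Then $\tup a\in\Delta$ if and only if
$t_e(\tup a,\tup z_e)\in\Delta$ for all $e$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, write $\tup a=\pair{\tup b}{\tup c}_0$,
and for $e\leq\tau$ put $\tup d_e=t(\tup c,\dots,\tup c,\tup b,\dots,\tup b)$
with $e$ copies of $\tup c$. Then
$\pair{\tup d_e}{\tup d_{e+1}}_0=t_e(\tup a,\tup z)$, where $\tup z$ consists
of the parameters $\pair{\tup c}{\tup c}_0$ and $\pair{\tup b}{\tup b}_0$. By
Lemma~\ref{lem:param} these cubes lie in $\Delta$. Gluing them gives
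$\pair{\tup d_0}{\tup d_\tau}_0$, which is $\tup a$ by idempotence.
\end{proof}

We now choose parameters that make edges constant. The resulting maps are a
variant of the rotations in \cite{moo21}.

\begin{proof}[Proof of Theorem~\ref{thm:terms}]
For $n=1$ take the pair $(x_0,x_1)$. Let $n\geq2$, $0<j<n$ and $e<\tau$. For a
cube $\tup a=\pair{\tup b}{\tup c}_0$, let $\pair{\tup f}{\tup g}_0$ be the
cube obtained by doubling its face $k_j=0$, and put
\[
  \rho_{j,e}(\tup a)=\big\langle t_e(\tup b,\tup u_e(\tup f,\tup g)),\
    t_e(\tup c,\tup v_e(\tup f,\tup g))\big\rangle_0 .
\]
If $\tup a$ is a shell, then $\rho_{j,e}(\tup a)=t_e(\tup a,\tup z)$ with
parameters of the form $\pair{\tup x}{\tup y}_0$, where
$\tup x,\tup y\in\{\tup f,\tup g\}$. So $\rho_{j,e}(\tup a)$ is a shell. By
Lemma~\ref{lem:test}, $\tup a\in\Delta$ if and only if
$\rho_{j,e}(\tup a)\in\Delta$ for all $e$.

On the face $k_j=0$ we have $\tup f=\tup b$ and $\tup g=\tup c$, so by
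\eqref{eq:taylor} all $0$-edges of $\rho_{j,e}(\tup a)$ in this face are
constant. Suppose that all $0$-edges of $\tup a$ in a face $k_l=0$ are
constant, where $l\neq 0,j$. On that face $\tup b=\tup c$ and $\tup f=\tup g$,
so the same is true of $\rho_{j,e}(\tup a)$. It follows that all non-top
$0$-edges of
\begin{equation}\label{eq:rot}
  \rho_{n-1,e_{n-1}}\circ\dots\circ\rho_{1,e_1}(\tup a)
\end{equation}
are constant. Its top $0$-edge is $(r(\tup a),s(\tup a))$ for terms $r,s$ that
depend only on the identities \eqref{eq:taylor} and on $e_1,\dots,e_{n-1}$.
These are the required pairs.

Indeed, a shell $\tup a$ lies in $\Delta$ if and only if all the shells
\eqref{eq:rot} do. A shell $\pair{\tup b}{\tup c}_0$ with $\tup b\sim\tup c$
differs from $\pair{\tup b}{\tup b}_0\in\Delta$ only at the top vertex. By
Lemma~\ref{lem:hyper}, it lies in $\Delta$ if and only if its top $0$-edge lies
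in $\psi(\Delta)$. Finally, $\psi(\Delta)=[\ba]_s$ by Theorem~\ref{thm:forks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Subscripts indicate the algebra or clone in which a relation is computed. Let
$\mathcal C$ be any clone with
$\Clo\al A\subseteq\mathcal C\subseteq\Pol\Delta_{\al A}(\ba)$. It preserves
each $\alpha_i$, which is a projection of $\Delta_{\al A}(\ba)$. Since
$M_{\al A}(\ba)\subseteq M_{\mathcal C}(\ba)\subseteq\Delta_{\al A}(\ba)$, we
have $\Delta_{\mathcal C}(\ba)=\Delta_{\al A}(\ba)$. By Lemma~\ref{lem:faces}
the same equality holds for all subtuples of $\ba$. By
Theorem~\ref{thm:forks}, their symmetric commutators agree in $\mathcal C$ and
$\al A$. In particular, $\Pol\Delta_{\al A}(\ba)$ has the stated properties.

Let $\mathcal B$ be any clone with these properties. The terms in
Theorem~\ref{thm:terms} are the same operations in $\al A$ and in
$\mathcal B$. By that theorem and induction on the length of a subtuple,
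$\Delta_{\mathcal B}$ and $\Delta_{\al A}$ agree on all subtuples of $\ba$.
Therefore $\mathcal B\subseteq\Pol\Delta_{\al A}(\ba)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Intersect the clones $\Pol\Delta_{\al A}(\ba)$ over all tuples of congruences
$\ba$. The intersection contains $\Clo\al A$, so by the first paragraph of the
previous proof it has the same congruences and symmetric commutators as
$\al A$. By Theorem~\ref{thm:local} it contains every other such clone that
contains $t$.
\end{proof}

\begin{example}
The commutators do not determine $M(\ba)$. The two-element semilattice and the
two-element lattice share a Taylor operation, their congruences and all their
commutators. The square $(1,1,1,0)$ lies in $M(1,1)$ for the lattice but not
for the semilattice.
\end{example}

\section{Basic properties of higher commutators, and difference terms}
\label{sec:basic}

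The symmetric commutator satisfies (HC4), invariance under permuting its
arguments, by definition. Theorem~\ref{thm:forks} transfers (HC8) to it from
the hypercommutator, for which Moorhead \cite{moo21} proved this property. We
include the argument, which adapts the one in \cite{opr16}.

\begin{proposition}[HC8]\label{prop:hc8}
In an algebra with a Taylor term, for $1\leq m<n$,
\[
  [[\alpha_0,\dots,\alpha_{m-1}]_s,\alpha_m,\dots,\alpha_{n-1}]_s\leq
  [\alpha_0,\dots,\alpha_{n-1}]_s .
\]
\end{proposition}

\begin{proof}
Let $\theta=[\alpha_0,\dots,\alpha_{m-1}]_s$. View $n$-dimensional cubes as
$m$-dimensional cubes with entries in $A^{2^{n-m}}$, and put
\[
  D=\{\pair{\tup c}{\tup d}_0\mid(\tup c,\dots,\tup c,\tup d)\in\Delta(\ba)\}.
\]
This is a subuniverse. It contains the generators of
$M(\theta,\alpha_m,\dots,\alpha_{n-1})$; for those in direction $0$, use
Lemmas~\ref{lem:hyper} and~\ref{lem:faces}. It is closed under gluing in
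direction $0$ by Lemma~\ref{lem:grid}(ii), and in the other directions because
$\Delta(\ba)$ is. So $D$ contains
$\Delta(\theta,\alpha_m,\dots,\alpha_{n-1})$. Every fork of $D$ is a fork of
$\Delta(\ba)$, and Theorem~\ref{thm:forks} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Let $p$ be a difference term. After factoring by $[\ba]$, we may assume that
$M(\ba)$ is $(n-1)$-central. To prove $[\ba]=[\ba]_s$ it suffices to show that
$M(\ba)$ is fork-free. Let $\tup a\sim\tup a'$ be members of $M(\ba)$ with top
entries $a$ and $b$, and let $\theta=\Cg(a,b)$. We have
\[
  p(\tup a',\tup a,a)=(a,\dots,a,p(b,a,a))\in M(\ba),
\]
so $p(b,a,a)=a$. Since $p(b,a,a)\equiv b$ modulo $[\theta,\theta]$, we get
$[\theta,\theta]=\theta$. By Proposition~\ref{prop:hc8} and induction,
$[\theta,\dots,\theta]_s=\theta$ for any number of arguments.

On the other hand, $\theta\leq\alpha_i$ for all $i$. So the $n$-dimensional
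relation $M(\theta,\dots,\theta)$ is contained in $M(\ba)$ and is
$(n-1)$-central. It is invariant under permuting directions, whence
$[\theta,\dots,\theta]_s=0$. Thus $\theta=0$ and $a=b$.

Two points remain for the statements on clones. First, adding operations can
only increase $[\theta,\theta]$, so $p$ is a difference term of the variety
generated by any expansion of $\al A$. Hence the two commutators agree in the
clones constructed in Section~\ref{sec:clones}. Second, let $\mathcal B$ be a
clone in which Bulatov's commutator of some tuple has the same value $\delta$
as in $\al A$, in every order of the arguments. Then $M_{\mathcal B}$ of this
tuple is central modulo $\delta$ in every direction, so its symmetric
commutator in $\mathcal B$ is also $\delta$. Therefore the maximality proved in
Section~\ref{sec:clones} applies to Bulatov's commutator as well.
\end{proof}

In particular, Bulatov's commutator satisfies (HC4) and (HC8) in all varieties
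with a difference term. For modular varieties these properties are due to
Moorhead \cite{moo18} and Wires \cite{wir19}.

\section{Necessity of the assumptions}\label{sec:sharp}

The `if' parts of Theorem~\ref{thm:sharp} follow from Theorem~\ref{thm:forks},
Corollary~\ref{cor:global} and Theorem~\ref{thm:diff}, because Taylor terms and
difference terms are inherited by expansions. We now prove the `only if' parts.

Let $\W$ be the idempotent reduct of $\V$. Its operations are the idempotent
terms of $\V$, and its identities are those that hold in $\V$. We use two known
results.
\begin{itemize}
\item If $\V$ has no Taylor term, then every non-empty set carries a member of
  $\W$ whose operations are projections (Taylor \cite{tay77}).
\item An abelian algebra in a Taylor variety embeds into an algebra on an
  abelian group whose operations have the form $\sum r_iu_i+c$, with
  endomorphisms $r_i$ and a constant $c$ (Kearnes and Szendrei \cite{ks98}).
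\end{itemize}

\subsection*{A common construction}

Let $\al N\in\W$ have at least two elements, one of which we call $0$. Let $Y$
be a set disjoint from $N$, and put $X=N\cup Y$.

\begin{lemma}\label{lem:lift}
There is an algebra $\al B\in\V$ generated by $X$, and a homomorphism $\ell$
from $\al B$ onto the free algebra $\al F_\V(\{x\}\cup Y)$ that fixes $Y$, with
the following properties. We call $\ell(a)$ the \emph{label} of $a$.
\begin{enumerate}
\item[(B1)] $\ell^{-1}(x)=N$. If $P$ is a term, $\tup g$ is a tuple from $X$
  and $P(\tup g)\in X$, then $P$ is idempotent. If moreover $P(\tup g)\in N$,
  then $P(\tup g)$ is computed by evaluating $P$ in $\al N$, with the elements
  of $Y$ replaced by $0$.
\item[(B2)] Any two distinct elements with the same label are mapped by some
  unary polynomial to distinct elements of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\ell$ on $\al F_\V(X)$ by sending $N$ to $x$ and fixing $Y$. An element
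$f$ with label $x$ is an idempotent term in the generators. Let $\nu(f)\in N$
be its value in $\al N$, with the elements of $Y$ replaced by $0$. Put
$f\equiv f'$ if $\ell(f)=\ell(f')$ and $\nu(Q(f))=\nu(Q(f'))$ for all unary
polynomials $Q$ such that $\ell(Q(f))=x$. This is an equivalence relation
preserved by unary polynomials, hence a congruence. It separates the elements
of $X$.

Suppose that both $f$ and $Q(f)$ have label $x$, and write $Q=P(\cdot,\tup g)$
with $\tup g$ from $X$. Then $P$ is idempotent, so
$\nu(Q(f))=\nu(Q(\nu(f)))$. Thus $f\equiv\nu(f)$ whenever $\ell(f)=x$, and the
quotient by $\equiv$ has the stated properties.
\end{proof}

Let $\beta$ be the kernel of the homomorphism $\al B\to\al F_\V(x)$ that sends
$X$ to $x$. Every element $P(\tup g)$ is congruent to $P(0,\dots,0)$ modulo
$\Cg(X^2)$, so $\beta=\Cg(X^2)$. All our expansions of $\al B$ include the
operation
\[
  \omega(u,u',v,v')=\begin{cases}
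    u&\text{if }(v,v')\in\beta,\\ u'&\text{otherwise.}\end{cases}
\]
It preserves every relation each of whose tuples lies within one
$\beta$-class. In an expansion containing $\omega$, every congruence not below
$\beta$ equals $1$. Moreover, if $\gamma_j=1\neq\beta$, then we can
\emph{overwrite} the face $k_j=0$ of any $\tup a\in M(\bar\gamma)$ by any
constant $u$ without leaving $M(\bar\gamma)$. To do so, take
$\omega(\tup a,u,v,\cube_j(v',v))$ with $(v,v')\notin\beta$.

We also use the following consequence of Lemma~\ref{lem:faces}. If
$M(\gamma_i,\gamma_j)$ is fork-free for some $i<j$, then so is
$M(\bar\gamma)$, and both commutators of $\bar\gamma$ are $0$.

\subsection*{Varieties without a Taylor term}

\begin{proposition}
If $\V$ has no Taylor term, then {\rm(F)} and {\rm(L)} fail for the symmetric
commutator.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:lift} with $Y=\emptyset$ to an algebra $\al N$ whose
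operations are projections. Then $\beta=\ker\ell$.

A term $f$ that maps a product of $\beta$-classes into $N$ depends there on at
most one argument. To see this, let the unary terms $h_1,\dots,h_m$ be the
labels of the classes. The term $f(h_1(u_1),\dots,h_m(u_m))$ is idempotent, so
it acts on $N$ as a projection, say onto $u_i$. Let $P_j(\tup g_j)$ be an
arbitrary element of the $j$-th class. The term
$f(P_1(\tup u_1),\dots,P_m(\tup u_m))$ also acts on $N$ as a projection.
Identifying the variables in each block $\tup u_j$ shows that it projects onto
a variable in $\tup u_i$. So the value of $f$ does not change when
$P_j(\tup g_j)$ is replaced by $h_j(0)$ for all $j\neq i$. The same conclusion
follows for polynomials.

For an algebra $\al S$ with universe $N$, let $\al B[\al S]$ be the expansion
of $\al B$ by $\omega$ and by the operations of $\al S$, extended by the value
$0$ when some argument is outside $N$. Then $\beta$ is a congruence of
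$\al B[\al S]$. Let $E$ be the set of squares $\tup a$ that lie within one
$\beta$-class and satisfy $Q(\tup a)\in M_{\al S}(1,1)$ for all unary
polynomials $Q$ of $\al B$ mapping that class into $N$.

By the previous argument, $E$ is a subuniverse of $\al B^4$. A unary polynomial
of $\al B$ mapping $N$ into $N$ is the identity or a constant on $N$. Hence
$E\cap N^4=M_{\al S}(1,1)$, and the added operations preserve $E$. Therefore,
in $\al B[\al S]$,
\[
  M_{\al S}(1,1)\subseteq M(\beta,\beta)\subseteq E .
\]
By (B2), if $M_{\al S}(1,1)$ is $i$-central or fork-free, then so is $E$.

To refute (F), let $N=\{0,\dots,5\}$ and let $\chi$ be the indicator function
of $\{5\}$. Let $\al S$ have the operations $f_1(u,v)=\chi(u)+2\chi(v)$ and
$f_2(u,v)=f_1(u,v)+\chi(u)\chi(v)$. As $\chi$ vanishes on their values, every
term operation is a projection or has the form $f_j(u,v)$, where $u$ and $v$
are variables or $0$. The value of the latter determines, and is determined by,
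the values of $\chi$ on the variables that occur. So $\al S$ is abelian, and
$[\beta,\beta]_s=0$ in $\al B[\al S]$. But $M(\beta,\beta)$ contains
$(0,1,2,3)$ and $(0,1,2,4)$, so $(3,4)\in\psi(\Delta(\beta,\beta))$.

To refute (L), let $N=\mathbb Z_3$. Let $\al S_1$ have all unary operations,
and let $\al S_2=(\mathbb Z_3,+)$. Both algebras are simple, and in both
$M(1,1)$ is fork-free. By (B2), a nonzero congruence of $\al B[\al S_j]$ below
$\beta$ contains $N^2$. So the congruences of $\al B[\al S_j]$ are $0$, $\beta$
and $1$, where possibly $\beta=1$.

Consider a tuple $\bar\gamma$ of at least two nonzero congruences. If two of
them equal $\beta$, then $[\bar\gamma]_s=0$. Otherwise $\beta\neq1$ and all but
at most one of them equal $1$. Overwriting faces then gives
$(u,\dots,u,u')\in M(\bar\gamma)$ for all $(u,u')\in\bigwedge_i\gamma_i$, so
$[\bar\gamma]_s=\bigwedge_i\gamma_i$. Thus $\al B[\al S_1]$ and
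$\al B[\al S_2]$ have the same congruences and symmetric commutators.

A clone containing the operations of both has an operation that acts on $N$ as
$(u+v)^2-u^2-v^2=2uv$. In such a clone $(0,0,0,2)\in M(\beta,\beta)$, so
$[\beta,\beta]_s\neq0$. Hence there is no largest clone.
\end{proof}

\subsection*{Varieties without a difference term}

\begin{lemma}\label{lem:module}
If $\V$ has no difference term, then there are a ring $K$, a simple $K$-module
$N$ and an algebra $\al N\in\W$ on $N$ with the following properties.
\begin{enumerate}
\item Each idempotent term $P$ acts on $N$ as $\sum r_iu_i$ with $r_i\in K$,
  and $K$ is generated by the first coefficients $r(P)$ of these terms.
\item If $\V$ satisfies $p(u,u,v)\approx v$, then $r(p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\V$ has no Taylor term, take $K=N=\mathbb Z_2$ with projections. Otherwise
embed the abelian algebra $\al S=\al F_\W(u,v)/[1,1]$ into an algebra on an
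abelian group $G$, as above. After a translation we may assume that $0\in S$.
By idempotence, every term then acts as $\sum r_iu_i$. Each $r_i$ maps $S$ into
$S$, so we may assume that $S$ generates $G$. The coefficients of a term are
now determined by its action on $S$. Let $K_0$ be the ring of endomorphisms of
$G$ that they generate. Using the same coefficients, every $K_0$-module becomes
a member of $\W$.

Let $I$ be the set of all $r(p)$ with $p(u,u,v)\approx v$. Such a term acts as
$r(p)u-r(p)v+w$, and the third projection shows that $0\in I$. Let $p,p'$ be
two such terms, and let $f$ be a binary idempotent term. The terms
\[
  p'(u,v,p(u,v,w)),\quad p(v,u,w),\quad f(p(u,v,w),w),\quad p(f(u,v),v,w)
\]
satisfy the same identity. Their first coefficients are $r(p')+r(p)$, $-r(p)$,
$r(f)r(p)$ and $r(p)r(f)$. Every coefficient of a term is of the form $r(f)$,
so $I$ is an ideal of $K_0$.

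Suppose that $r(p)=1$ for such a term $p$. Then $p(u,v,v)\equiv u$ modulo
$[1,1]$ in $\al F_\W(u,v)$. Let $\theta$ be a congruence of a member of $\V$
and let $(a,b)\in\theta$. The map $u\mapsto a$, $v\mapsto b$ sends
$\al F_\W(u,v)$ into one $\theta$-class. Hence it sends $M(1,1)$ into
$M(\theta,\theta)$, and $[1,1]$ into $[\theta,\theta]$. So $p$ is a difference
term, a contradiction. Thus $K=K_0/I$ is nonzero, and any simple $K$-module
will do.
\end{proof}

\begin{proposition}
If $\V$ has no difference term, then {\rm(F)} and {\rm(L)} fail for Bulatov's
commutator.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:lift} to the algebra $\al N$ of Lemma~\ref{lem:module} and
$Y=\{y,z\}$. Let $\mu=\Cg(N^2)$, so that $\mu\leq\ker\ell$ and $\mu<\beta$.
Call unary polynomials $Q=P(\cdot,\tup b)$ and $Q'=P(\cdot,\tup b')$ of $\al B$
\emph{twins} if $\tup b$ and $\tup b'$ are $\beta$-related. Pairs of twins are
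exactly the unary polynomials of the subalgebra $\beta$ of $\al B^2$.

\begin{claim}\label{cl:twins}
Let $Q$ and $Q'$ be twins.
\begin{enumerate}
\item[(i)] If both map $N$ into $N$, then $Q(c+e)-Q(c)=Q'(d+e)-Q'(d)$ for all
  $c,d,e\in N$.
\item[(ii)] If $Q'$ maps some $g\in X$ to some $g'\in X$ with a different
  label, then $Q$ is constant on $N$.
\end{enumerate}
\end{claim}

Expressing the parameters through the generators, we have
$Q=P_1(\cdot,\tup g_1)$ and $Q'=P_2(\cdot,\tup g_2)$, where $\tup g_1,\tup g_2$
are from $X$ and $P_1(u,v,\dots,v)\approx P_2(u,v,\dots,v)$. In both cases
$P_2$ is idempotent by (B1). Hence so is $P_1$, and $r(P_1)=r(P_2)$. Now (i)
follows from (B1).

In (ii), the equality $P_2(\ell(g),\ell(\tup g_2))=\ell(g')$ is an identity of
$\V$ in the variables $x,y,z$. Substitute $v$ for $\ell(g')$ and $u$ for the
other two variables. We see that identifying non-first variables of $P_2$ gives
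a term $p$ with $p(u,u,v)\approx v$. So $r(P_1)=r(P_2)=r(p)=0$. If $Q$ were not
constant on $N$, then by (B2) some $P_3(Q(\cdot),\tup g_3)$, with $\tup g_3$
from $X$, would map $N$ non-constantly into $N$. By (B1) the composite term is
idempotent, and then so is $P_3$. But its first coefficient is
$r(P_3)r(P_1)=0$, contrary to (B1). This proves the claim.

By (ii), a unary polynomial that takes the value $z$ on $N$ is constant on $N$.
So $\{z\}$ is a $\mu$-class, as is $N$.

Let $E_1$ be the set of squares $(a,b,a',b')$ such that $(a,b),(a',b')\in\mu$,
$(a,a')\in\beta$, and all twins $Q,Q'$ satisfy
\[
  Q(a),Q'(a')\in N\quad\Longrightarrow\quad Q(b)-Q(a)=Q'(b')-Q'(a').
\]
Let $E_2$ consist of the members of $E_1$ for which all twins also satisfy
\[
  z\in\{Q(a),Q'(a')\}\quad\Longrightarrow\quad Q(a)=Q(b)\text{ and }Q'(a')=Q'(b').
\]
Read as a relation between the pairs $(a,a')$ and $(b,b')$, each $E_j$ is an
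equivalence relation on $\beta$ that is preserved by pairs of twins. So it is a
congruence of the algebra $\beta$, and hence a subuniverse of $\al B^4$. It is
also invariant under interchanging $(a,b)$ and $(a',b')$. By
Claim~\ref{cl:twins}, for all $c,d,e\in N$,
\begin{equation}\label{eq:members}
  (c,c+e,d,d+e)\in E_2,\qquad (c,d,y,y)\in E_2,\qquad (c,d,z,z)\in E_1 .
\end{equation}
Taking $Q=Q'$ to be the identity shows that every member of $E_1\cap N^4$ is of
the first of these forms.

The pairs $(a,b)$ with $(a,b,a,b)\in E_2$ form a congruence containing $N^2$.
Also $(a,a,a',a')\in E_2$ for all $(a,a')\in\beta$. So $E_1$ and $E_2$ contain
the generators of $M(\mu,\beta)$. Taking $Q=Q'$ and using (B2), we see that
$E_1$ is $1$-central, and that the members of $E_1$ lying within single
$\mu$-classes form a fork-free set.

For $g\in\{y,z\}$, let $u+_gv$ be $u+v$ if $u,v\in N$, and $g$ otherwise. Let
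$\sigma$ send $z$ to $0$ and fix all other elements. Expand $\al B$ by
$\omega$, by $+_y$, and by all maps $B\to X$ that are constant on
$\mu$-classes. Let $\al B_1$ have in addition the operation $+_z$, and let
$\al B_2$ have in addition the operation $\sigma$. All these operations
preserve $\mu$ and $\beta$.

\begin{claim}\label{cl:pres}
The operations of $\al B_j$ preserve $E_j$. Hence in $\al B_j$ the relation
$M(\mu,\beta)$ is $1$-central and $M(\mu,\mu)$ is fork-free.
\end{claim}

For $\omega$ this was noted above. The maps constant on $\mu$-classes produce
squares $(a,a,a',a')$ with $(a,a')\in\beta$. The operation $+_g$ produces a sum
of two members of $E_1\cap N^4$, or one of $(c,d,g,g)$, $(g,g,c,d)$ and
$(g,g,g,g)$ with $c,d\in N$; now use \eqref{eq:members}. Finally, a member of
$E_2$ in which $z$ occurs has the form $(a,a,a',a')$, and so does its image
under $\sigma$. All other members are fixed by $\sigma$. This proves the claim.

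\begin{claim}\label{cl:comm}
The congruences of $\al B_j$ are $0<\mu<\beta\leq1$. For nonzero
$\gamma_0,\dots,\gamma_{n-1}$, the commutator $[\bar\gamma]$ is $0$ if
\begin{enumerate}
\item[(a)] two of the $\gamma_i$ equal $\mu$, or
\item[(b)] $\gamma_i=\mu$ for some $i<n-1$, and $\gamma_{n-1}\leq\beta$.
\end{enumerate}
Otherwise it equals $\gamma=\bigwedge_i\gamma_i$.
\end{claim}

A congruence not below $\beta$ is $1$. One that is below $\beta$ but not below
$\mu$ contains $X^2$, because of the maps constant on $\mu$-classes, and so it
is $\beta$. A nonzero congruence below $\mu$ is nonzero on $N$ by (B2). Its
restriction to $N$ is compatible with addition and with the maps
$c\mapsto P(c,0,\dots,0)=r(P)c$. As the module $N$ is simple, this congruence
contains $N^2$ and equals $\mu$.

In case (a), $M(\bar\gamma)$ is fork-free by Claim~\ref{cl:pres}. In case (b),
the square through the top vertex in directions $i$ and $n-1$ of any member of
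$M(\bar\gamma)$ lies in $M(\mu,\beta)$. So $M(\bar\gamma)$ is $(n-1)$-central.

In the remaining case choose a pair $(u,u')$ that generates $\gamma$, taking
$u,u'\in N\cup\{y\}$ if $\gamma\leq\beta$. Choose $i$ with $\gamma_i=\gamma$,
taking $i=n-1$ if possible, and start with $\cube_i(u,u')$. If $i\neq n-1$,
then $\gamma_{n-1}=1\neq\beta$ because (b) fails, and we overwrite the face
$k_{n-1}=0$ by $u$. Now the top $(n-1)$-edge is $(u,u')$, and if $i\neq n-1$,
all $(n-1)$-edges with $k_i=0$ are constant.

For each $l\notin\{i,n-1\}$ we have $\gamma_l\geq\beta$ because (a) fails, and
we overwrite the face $k_l=0$ by a constant. If $\gamma\leq\beta$, we do this
by $\tup a\mapsto\tup a+_y\cube_l(y,0)$, and otherwise we use $\omega$. The
result is a member of $M(\bar\gamma)$ with top $(n-1)$-edge $(u,u')$ and all
other $(n-1)$-edges constant. So $[\bar\gamma]=\gamma$, which proves the claim.

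By Claim~\ref{cl:comm}, $[\mu,\beta]=0$ and $[\beta,\mu]=\mu$ in $\al B_1$.
Since $\psi(\Delta(\mu,\beta))=\psi(\Delta(\beta,\mu))$, property (F) fails.
By the same claim, $\al B_1$ and $\al B_2$ have the same congruences and the
same Bulatov commutators. In a clone containing the operations of both, for
$0\neq e\in N$,
\[
  \sigma\big(\cube_0(0,e)+_z\cube_1(y,0)\big)=(0,0,0,e)\in M(\mu,\beta),
\]
so $[\mu,\beta]\neq0$. Hence (L) fails.
\end{proof}

This completes the proof of Theorem~\ref{thm:sharp}.

\end{document}
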